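\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ucat}{\mathcal{U}_k}
\newcommand{\FF}{\mathbf{2Foam}_{/\ell}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\onel}{\mathbf{1}_{\lambda}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\dg}[1]{\begin{tikzpicture}[baseline=-.6ex,scale=.45,>=stealth]#1\end{tikzpicture}}
\let\phi=\varphi

\title{Coloured $\mathfrak{sl}_3$-foams and the Khovanov-Lauda relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper I give a short proof of Mackaay's theorem that foamation is a degree preserving 2-functor from categorified quantum $\mathfrak{sl}_k$ to universal $\mathfrak{sl}_3$-foams over $\F_2$. Colouring the facets turns each Khovanov-Lauda diagram into an explicit matrix. The relations then follow from the residue theorem and one computation with permutations of three letters, with no case analysis on the weights.
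\end{abstract}

\section{Introduction}

In this paper I give a new proof of the main theorem of \cite{M}. That theorem says that \emph{foamation}, a rule which builds a universal $\mathfrak{sl}_3$-foam \cite{K,MV} out of a Khovanov-Lauda (KL) diagram \cite{KL}, respects the degrees and all the KL-relations modulo 2.

The difficulty is that the shape of the foam depends on the weight. Mackaay therefore splits the relations into cases according to the labels of the facets, and matches the cases with isotopies, with the disc, digon and square removal identities and with dot migration. Versions with signs were proved by Mackaay, Pan and Tubbenhauer \cite{MPT} and by Lauda, Queffelec and Rose \cite{LQR}. The latter shorten the list of relations by a theorem of Cautis and Lauda \cite{CL}, and check the remaining ones label by label. Queffelec and Rose \cite{QR} constructed foamation for $\mathfrak{sl}_n$-foams given by generators and relations, and Robert and Wagner \cite{RW} showed that those relations hold for their evaluation of closed foams as a sum over colourings.

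The proof below applies that sum directly to KL-diagrams. The main point is Lemma~\ref{lem:local}: whatever the shape of the foam, the contribution of a colouring is a product of three kinds of local factors, one for dots, one for crossings and one for cups and caps. The degrees can be read off from these factors. The bubble, curl and decomposition relations become the residue theorem for $t^r\phi(t)$, $\phi(t)/(t+x)$ and $\phi(t)/((t+y)(t+z))$, where $\phi$ is a rational function attached to a coloured region. None of the derived foam identities is needed, and no foams have to be found for the fake bubbles. The case of the Robert-Wagner formula that I use takes a few lines to prove, so the argument rests only on the definitions.

Several ingredients are borrowed. The formula in Lemma~\ref{lem:closed}, and the method of checking a relation one boundary colouring at a time, come from \cite{RW}. The version with three colours in characteristic two is due to Khovanov and Robert \cite{KR}. Decompositions according to the eigenvalues of the dots were used for foams by Rose and Wedrich \cite{RoW} and for KL-diagrams by Webster \cite{W}. The bubble series appears as a quotient of two polynomials in the work of Brundan, Savage and Webster \cite{BSW}. Formula \eqref{eq:psi} is a symmetrized form of the polynomial representation in \cite{KL1}.

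\section{The 2-category $\Ucat$}

In this section we write the definition of $\Ucat$ over $\F_2$, as given in \cite{KL,M}, in a compact notation. Fix $k>1$ and let $i,j,l$ range over $\{1,\dots,k-1\}$. Put $i\cdot j=2,-1,0$ according as $|i-j|$ is $0$, $1$ or larger, and let $i_X=(i\cdot j)_j\in\Z^{k-1}$.

\begin{defn}
The objects of $\Ucat$ are the weights $\lambda\in\Z^{k-1}$. The 1-morphisms are formal direct sums of shifted words in $\cE_i\colon\lambda\to\lambda+i_X$ and $\cF_i\colon\lambda\to\lambda-i_X$. The 2-morphisms are $\F_2$-linear combinations of diagrams of oriented, labelled, dotted strands in a square $I^2$, read from bottom to top. An upward $i$-strand stands for $\cE_i$ and a downward one for $\cF_i$. The regions carry weights, which increase by $i_X$ from the right to the left of an $i$-strand, as seen when following its orientation.

The biadjointness and cyclicity relations say that diagrams are taken up to planar isotopy. Hence all diagrams are composites of identities and of the following generators, where $\lambda$ is the weight outside the cup or cap.
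\[
\begin{array}{c|c|cc|cc}
\dg{\draw[->](0,-1)--(0,1);\fill(0,0)circle(.15);}&
\dg{\draw[->](-.7,-1)--(.7,1);\draw[->](.7,-1)--(-.7,1);}&
\dg{\draw[->](-.8,.4)arc(180:360:.8);}&
\dg{\draw[->](.8,-.4)arc(0:180:.8);}&
\dg{\draw[<-](-.8,.4)arc(180:360:.8);}&
\dg{\draw[<-](.8,-.4)arc(0:180:.8);}\\[2.5ex]
X\colon\cE_i\to\cE_i&\psi\colon\cE_i\cE_j\to\cE_j\cE_i&\cu^+&\ca^+&\cu^-&\ca^-\\[.5ex]
\text{degree }2&\text{degree }{-i\cdot j}&
\multicolumn{2}{c|}{\text{degree }1+\lambda_i}&
\multicolumn{2}{c}{\text{degree }1-\lambda_i}
\end{array}
\]
A subscript on $X$ or $\psi$ gives its position, counted from the left. A subscript on a cup or cap gives a number of dots. The bubbles are $B^\pm_r=\ca^\pm_r\cu^\pm$, for $r\geq0$. The curls and the sideways crossings $\sigma\colon\cE_i\cF_j\to\cF_j\cE_i$ and $\sigma'\colon\cF_j\cE_i\to\cE_i\cF_j$ are
\begin{align*}
\kappa^+&=\dg{\draw[->](0,-1)..controls(0,0)and(-.4,.5)..(-.9,.5)arc(90:270:.5)..controls(-.4,-.5)and(0,0)..(0,1);}
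=(\ca^+1)(1\psi)(\cu^+1),&
\sigma&=\dg{\draw[->](-.7,-1)--(.7,1);\draw[<-](.7,-1)--(-.7,1);}
=(11\ca^-)(1\psi1)(\cu^+11),\\
\kappa^-&=\dg{\draw[->](0,-1)..controls(0,0)and(.4,.5)..(.9,.5)arc(90:-90:.5)..controls(.4,-.5)and(0,0)..(0,1);}
=(1\ca^-)(\psi1)(1\cu^-),&
\sigma'&=\dg{\draw[<-](-.7,-1)--(.7,1);\draw[->](.7,-1)--(-.7,1);}
=(\ca^+11)(1\psi1)(11\cu^-).
\end{align*}
The remaining relations are as follows. For $i$-bubbles in a region of weight $\lambda$, the series $B^\pm(t)=\sum_{r\in\Z}B^\pm_rt^{-r-1}$ satisfy
\begin{equation}\label{eq:bubble}
B^\pm(t)=t^{\pm\lambda_i}+\text{lower powers of }t,\qquad B^+(t)B^-(t)=1.
\end{equation}
These equations prescribe the bubbles of degree $\leq0$, and they define the \emph{fake bubbles} $B^\pm_r$, $r<0$, recursively. Next, with all strands labelled $i$,
\begin{gather}
\kappa^\pm=\sum_{m\geq0}B^\pm_{-m-1}X^m,\label{eq:curl}\\
1=\sigma'\sigma+\sum_{m,n\geq0}\cu^-_nB^+_{-m-n-2}\ca^-_m,\qquad
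1=\sigma\sigma'+\sum_{m,n\geq0}\cu^+_nB^-_{-m-n-2}\ca^+_m,\label{eq:decomp}
\end{gather}
where the bubbles in \eqref{eq:curl} lie on the same side of the strand as the loop. For $i\neq j$,
\begin{equation}\label{eq:mixed}
\sigma'\sigma=1,\qquad\sigma\sigma'=1.
\end{equation}
Finally there are the NilHecke and $R(\nu)$-relations. On $\cE_i\cE_j$ they are
\begin{equation}\label{eq:two}
\psi X_1+X_2\psi=\psi X_2+X_1\psi=\delta_{ij},\qquad
\psi^2=\begin{cases}0&\text{if }i=j,\\X_1+X_2&\text{if }i\cdot j=-1,\\1&\text{if }i\cdot j=0,\end{cases}
\end{equation}
and on $\cE_i\cE_j\cE_l$ they are
\begin{equation}\label{eq:braid}
\psi_1\psi_2\psi_1+\psi_2\psi_1\psi_2=
\begin{cases}1&\text{if }i=l\text{ and }i\cdot j=-1,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{defn}

\section{The 2-category of universal $\mathfrak{sl}_3$-foams}

In this section we recall the foams of \cite{MV,M} and attach a matrix to each of them.

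\subsection{Closed foams}

A \emph{web} is an oriented trivalent graph whose vertices are sources or sinks. A \emph{foam} is a cobordism between webs, made of oriented facets which meet in threes along disjoint singular arcs and circles. Facets may carry dots. One takes $\F_2[a,b,c]$-linear combinations of foams, up to isotopy and modulo the following relations $\ell$.
\begin{itemize}
\item[(3D)] On any facet, $\bullet^3=a\,{\bullet^2}+b\,{\bullet}+c$.
\item[(CN)] Let $f^{m,n}$ be obtained from $f$ by cutting a neck and putting $m$ and $n$ dots on the two new discs. Then $f=f^{2,0}+f^{1,1}+f^{0,2}+a(f^{1,0}+f^{0,1})+bf^{0,0}$.
\item[(S)] A sphere with $0$, $1$ or $2$ dots equals $0$, $0$ or $1$ respectively.
\item[($\Theta$)] Three discs with a common boundary and at most two dots each equal $1$ if the three numbers of dots are distinct, and $0$ otherwise.
\end{itemize}
These relations reduce a closed foam $f$ to a scalar $C(f)\in\F_2[a,b,c]$: cutting the necks parallel to the singular circles, and then the handles, leaves only spheres and theta-foams.

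Let $K=\F_2(\xi_1,\xi_2,\xi_3)$ with $\deg\xi_n=1$. The elements of $P=\{\xi_1^2,\xi_2^2,\xi_3^2\}$ are called \emph{colours}. Every rational function of the colours has a unique square root in $K$. We embed $\F_2[a,b,c]$ in $K$ by
\[
p(t):=\prod_{x\in P}(t+x)=t^3+at^2+bt+c.
\]
A \emph{colouring} $\gamma$ of a foam $f$ gives each facet a colour, so that three different colours meet along each singular arc or circle. Colourings of webs are defined in the same way. For colours $x\neq y$, the facets coloured $x$ or $y$ form a compact surface $f_{xy}$. The \emph{value} of the colouring is
\begin{equation}\label{eq:value}
\langle f,\gamma\rangle=\prod_{\text{dots}}(\text{colour of the dot})\prod_{\{x,y\}\subset P}(x+y)^{-e_{xy}/2},
\end{equation}
where, for a closed foam, $e_{xy}$ is the Euler characteristic $\chi(f_{xy})$.

\begin{lem}[\cite{RW,KR}]\label{lem:closed}
For a closed foam $f$ we have $C(f)=\sum_\gamma\langle f,\gamma\rangle$.
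\end{lem}

\begin{proof}
The sum is multiplicative under disjoint union, so it is enough to show that it satisfies $\ell$. Relation (3D) is $p(x)=0$. A sphere with $d=0,1,2$ dots gives $\sum_xx^d/p'(x)$, which is $0,0,1$ by Lagrange interpolation. A theta-foam with $d_1,d_2,d_3$ dots gives $\det(x^{d_n})_{x,n}$ divided by the Vandermonde determinant, which is ($\Theta$).

In (CN), let the two new discs have colours $x$ and $y$. The dots and coefficients on the right-hand side contribute $x^2+xy+y^2+a(x+y)+b$. This equals $(p(x)+p(y))/(x+y)=0$ if $x\neq y$, and $p'(x)$ if $x=y$. The colourings with $x=y$ are those of $f$. For these, cutting the neck raises by $2$ the Euler characteristic of both surfaces which contain it, and so divides the value by $p'(x)$.
\end{proof}

\subsection{The 2-category $\FF$}

\begin{defn}[\cite{M}]
The objects of $\FF$ are finite sets of points on a line, and the 1-morphisms are ladder-shaped webs between them. The 2-morphisms are linear combinations of foams with corners. The boundary $\partial f$ of such a foam consists of a source web, a target web and $\beta$ straight segments which join their corresponding ends. A linear combination is zero if and only if every way of closing it evaluates to zero under $C$. Both compositions are given by glueing. A foam with $d$ dots has degree
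\[
q(f)=-2\chi(f)+\chi(\partial f)+2d+\beta .
\]
Zero, direct sums and shifts are adjoined formally.
\end{defn}

For a coloured foam with corners, let $\beta_{xy}$ be the number of boundary segments coloured $x$ or $y$. The source and the target of $f_{xy}$ are 1-manifolds with $\beta_{xy}$ ends, so both have Euler characteristic $\beta_{xy}/2$. We define $\langle f,\gamma\rangle$ by \eqref{eq:value} with
\[
e_{xy}=\chi(f_{xy})-\beta_{xy}/2 .
\]
Note that $e_{xy}=0$ if $f_{xy}$ is homeomorphic to its source times an interval. Let $Z(f)$ be the matrix whose columns and rows are indexed by the colourings of the source and the target, each entry being the sum of the values of all colourings of $f$ which extend the given two. We extend $Z$ linearly.

\begin{lem}\label{lem:matrix}
\begin{enumerate}
\item[(i)] Values are multiplicative under both compositions.
\item[(ii)] $\langle f,\gamma\rangle$ is homogeneous of degree $q(f)$.
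\item[(iii)] If a linear combination $f$ of foams satisfies $Z(f)=0$, then $f=0$ in $\FF$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By inclusion-exclusion, $e_{xy}$ is additive under both kinds of glueing.

(ii) Let $\Sigma$ be the singular set. Its points lie on all three surfaces $f_{xy}$ and the other points lie on two, so $\sum\chi(f_{xy})=2\chi(f)+\chi(\Sigma)$. If the trivalent graph $\partial f$ has $V$ vertices, then $\chi(\Sigma)=V/2=-\chi(\partial f)$. Also $\sum\beta_{xy}=2\beta$. The degree of the value is therefore $2d-\sum e_{xy}=q(f)$.

(iii) Close a foam $f$ with a foam $g$. A colouring of $f\cup g$ is a pair of colourings which agree on $\partial f$. The surfaces $f_{xy}$ and $g_{xy}$ meet in circles, so their Euler characteristics add. Hence the value of $f\cup g$ is the value of $f$ times a factor which depends only on the coloured foam $g$. By Lemma~\ref{lem:closed}, $C(f\cup g)$ is a $K$-linear function of $Z(f)$, for each fixed $g$.
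\end{proof}

\section{Foamation}

In this section we recall Mackaay's definition of $\HH_s$, compute the matrices of the resulting foams and prove his theorem. The following definition puts the pictures of \cite[Section 4]{M} into words.

\begin{defn}
Let $s\in\{0,1,2,3\}$ and let $D$ be a diagram whose rightmost region has weight $\lambda$. Give that region the labels $s_n=s-\lambda_1-\dots-\lambda_n$, for $n=0,\dots,k-1$. Label the other regions by the rule that passing from the right to the left of an $i$-strand lowers $s_i$ by one and raises $s_{i-1}$ by one. In every region, $s_{i-1}-s_i$ is then the $i$-th entry of the weight. If some label is not in $\{0,1,2,3\}$, put $\HH_s(D)=0$.

Otherwise let $D_i\subset I^2$ be the graph formed by the $i$-strands, with each crossing of two $i$-strands replaced by a dumbbell:
\[
\dg{\draw[->](-.7,-1)--(.7,1);\draw[->](.7,-1)--(-.7,1);}
\quad\rightsquigarrow\quad
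\dg{\draw(-.7,-1)--(0,-.3)--(.7,-1);\draw[very thick](0,-.3)--(0,.3);\draw[<->](-.7,1)--(0,.3)--(.7,1);}
\]
We call the thick edge a \emph{bar}. Take the union of the \emph{sheets} $I^2\times\{n\}$, for $n=0,\dots,k-1$, and the \emph{walls} $D_i\times[i-1,i]$. The walls cut the $n$-th sheet into pieces, which we label by $s_n$. Remove the pieces labelled $0$ or $3$, and put each dot of $D$ on the wall over its strand. The result is $\HH_s(D)$. The walls are oriented by the strands, and pieces labelled $1$ and $2$ are oriented oppositely. The same construction over a horizontal or a vertical side of $I^2$ defines $\HH_s$ on 1-morphisms and on objects.
\end{defn}

At the end of a bar, and at a crossing of $D_n$ with $D_{n+1}$, three consecutive labels meet on one sheet. Exactly one piece is removed there, which leaves an ordinary point of a singular arc. So $\HH_s(D)$ is indeed a foam.

\begin{rem}\label{rem:s}
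A strand labelled $1$ changes $s_0$, here as in \cite{M}, so that $\HH_s(\cE_1\onel)$ ends at $\HH_{s+1}(\lambda+1_X)$. The word ``2-functor'' must therefore be read with $s$ carried along: in a horizontal composite, the left factor inherits its labels from the right one. To have a single image for each object, impose $s_0=s$ at one weight in each coset of the lattice spanned by the $i_X$ and propagate the labels. This amounts to fixing $s_0+\dots+s_{k-1}$ on the coset, as in \cite{LQR,MPT}. We treat every pair $(s,\lambda)$, and hence every such choice.
\end{rem}

A \emph{state} is a sequence $A=(A_0,\dots,A_{k-1})$ of subsets of $P$. The \emph{move} $E_i^x$ transfers the colour $x$ from $A_i$ to $A_{i-1}$. It is \emph{possible} if $x\in A_i\setminus A_{i-1}$. The inverse move is $F_i^x$. Put
\[
\phi_{i,A}(t)=\prod_{y\in A_{i-1}}(t+y)\Big/\prod_{y\in A_i}(t+y).
\]
Its zeros and poles are simple. The move $E_i^x$ is possible exactly when $x$ is a pole, and $F_i^x$ exactly when $x$ is a zero. Moreover,
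\begin{equation}\label{eq:shift}
\phi_{j,E_i^xA}=(t+x)^{i\cdot j}\phi_{j,A}.
\end{equation}
If $x$ is a pole of $\phi_{i,A}^{\pm1}$, we write $\rho_{i,A}(x)$ for the residue of $\phi_{i,A}^{\pm1}$ at $x$.

The crossings of $D$ cut its strands into edges. A \emph{colouring} of $D$ gives each edge a colour and each region a state with $|A_n|=s_n$, in such a way that the state changes by $E_i^x$ from the right to the left of an $i$-edge of colour $x$. Going round a crossing on either side shows that its two incoming edges carry the same two pairs (label, colour) as its two outgoing edges. A diagram with a label out of range has no colourings, so such diagrams will need no separate treatment.

\begin{lem}\label{lem:local}
Let $D$ be a composite of generators. The colourings of $\HH_s(D)$ correspond bijectively to those of $D$. The value of a colouring is the product of the following factors, where $0^0=1$:
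\[
\begin{array}{cl}
x&\text{for a dot of colour }x,\\[.5ex]
(x+y)^{-i\cdot j/2}&\text{for a crossing }\psi\text{ on }\cE_i\cE_j\text{ with incoming colours }x,y,\\[.5ex]
\sqrt{\rho_{i,A}(x)}&\text{for a cup or cap with label }i\text{, colour }x\text{ and outer state }A.
\end{array}
\]
\end{lem}

\begin{proof}
Label the walls over edges by $1$ and those over bars by $2$. To a piece of wall or sheet with colour $x$ attach the set $\{x\}$ if its label is $1$, and $P\setminus\{x\}$ if its label is $2$. To the removed pieces with labels $0$ and $3$ attach $\emptyset$ and $P$. Where a wall meets a sheet, three pieces with labels $m$, $n$ and $m+n$ come together. If one of them is removed, the other two lie in one facet and must have the same colour. If none is removed, the labels are $1,1,2$ and the colours must be distinct. In both cases the condition says that the third set is the disjoint union of the first two. This is the rule for colouring $D$, with each bar carrying the two colours that enter it. The same argument applies to webs.

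By Lemma~\ref{lem:matrix}(i) it remains to compute the value of $f=\HH_s(D)$ for one generator $D$. The case of a dot is clear. Say that a piece \emph{separates} $x$ and $y$ if its set contains exactly one of them. The surface $f_{xy}$ is the union of these pieces, so strands of the third colour have no effect on it. Sheets which meet no wall contribute nothing to $e_{xy}$, and we ignore them.

Consider $\cu^+$ or $\ca^+$ with colour $x$, so that $x\in A_i\setminus A_{i-1}$. Only the pairs $\{x,y\}$ contribute. The surface $f_{xy}$ retracts onto the wall, so $\chi(f_{xy})=1$. On the side of $D$ without strands it has one arc for each of $A_{i-1},A_i$ which separates $x$ and $y$. Writing $[\,\cdot\,]$ for the truth value, we get
\[
-e_{xy}=[y\in A_{i-1}]+[y\notin A_i]-1=[y\in A_{i-1}]-[y\in A_i].
\]
This is the exponent of $t+y$ in $\phi_{i,A}$, so the value is $\sqrt{\rho_{i,A}(x)}$. For $\cu^-$ and $\ca^-$ exchange the two sheets.

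Consider a crossing. If $i\cdot j=0$, the two walls meet different sheets, so $f$ is homeomorphic to a product and has value $1$. Otherwise $x\neq y$. Indeed, for $i=j$ a move cannot be made twice in a row. For $i\cdot j=-1$ both moves are possible on the rightmost state, and one takes its colour from the set to which the other adds its colour. If $z$ is the third colour, each of $f_{xz}$ and $f_{yz}$ sees a single strand from bottom to top, and so is a product. It remains to show that $e_{xy}=i\cdot j$.
\begin{itemize}
\item Let $i=j$. The two sheets separate $x$ and $y$ only over the bottom and top regions, and the wall over the bar does not separate them. So $f_{xy}$ consists of two discs and its source is a circle, which gives $e_{xy}=2-0$.
\item Let $i\cdot j=-1$. Then $f_{xy}$ retracts onto the two walls, which meet in a point. Over the bottom region the middle sheet contains both or neither of $x$ and $y$. So the source of $f_{xy}$ consists of two arcs, one through each rung, which gives $e_{xy}=1-2$.\qedhere
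\end{itemize}
\end{proof}

We can now prove Mackaay's theorem, with the convention of Remark~\ref{rem:s}.

\begin{thm}[Mackaay]
For each $s\in\{0,1,2,3\}$, foamation defines a strict $\F_2$-linear 2-functor $\HH_s\colon\Ucat\to\FF$ which preserves degrees.
\end{thm}

\begin{proof}
By construction $\HH_s$, extended linearly, respects identities and both compositions, and it sends isotopic diagrams to isotopic foams. Each factor in Lemma~\ref{lem:local} has the degree of its generator, because a residue of $\phi_{i,A}^{\pm1}$ has degree $2(1\pm\lambda_i)$. So $q(\HH_s(D))=\deg D$ by Lemma~\ref{lem:matrix}(ii) if $D$ has a colouring. If it has none, then $\HH_s(D)=0$ by Lemma~\ref{lem:matrix}(iii).

By Lemma~\ref{lem:matrix}(iii) it remains to check \eqref{eq:bubble}--\eqref{eq:braid} for the matrices $Z(\HH_s(D))$, which we denote simply by $D$. Fix the state $A$ of the rightmost region, or of the leftmost region in the case of $\kappa^+$. A colouring of the source or target is then a word of possible moves, read from right to left. We abbreviate $\phi=\phi_{i,A}$ and $\rho=\rho_{i,A}$. Rational functions are expanded in descending powers of $t$, so that $1/(t+x)=\sum_{m\geq0}x^mt^{-m-1}$. We use the residue theorem in the following form, which is immediate from partial fractions: the sum of the residues of $h$ at its finite poles is the coefficient $[t^{-1}]h$.

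\medskip\noindent\emph{Bubbles.} For $r\geq0$, summing over the poles $x$ of $\phi^{\pm1}$ gives
\[
B_r^\pm=\sum_xx^r\rho(x)=[t^{-r-1}]\phi^{\pm1}.
\]
The series $\phi$ and $\phi^{-1}$ have leading terms $t^{\lambda_i}$ and $t^{-\lambda_i}$, and their product is $1$. So \eqref{eq:bubble} holds with $B^\pm(t)=\phi^{\pm1}$. Since \eqref{eq:bubble} determines the fake bubbles from the real ones, we have $B_r^\pm=[t^{-r-1}]\phi^{\pm1}$ for all $r\in\Z$.

\medskip\noindent\emph{Curls.} In a colouring of $\kappa^\pm$ the two ends have the same colour $x$, which is a zero of $\phi^{\pm1}$. The loop can be coloured by any pole $y$ of $\phi^{\pm1}$. So the matrix is diagonal, with entries
\[
\sum_y\frac{\rho(y)}{x+y}=[t^{-1}]\frac{\phi^{\pm1}}{t+x}=\sum_{m\geq0}B^\pm_{-m-1}x^m .
\]
This is \eqref{eq:curl}.

\medskip\noindent\emph{Sideways crossings.} Reflecting a coloured diagram in a horizontal line and reversing its orientations does not change the factors in Lemma~\ref{lem:local}. Hence $\sigma'$ is the transpose of $\sigma$.

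First let $(i,x)\neq(j,y)$. Then $E_i^xF_j^y$ is possible if and only if $F_j^yE_i^x$ is. Indeed, the two moves are independent unless $x=y$ and $i\cdot j=-1$. In that case they both take $x$ from the same set or both add it to the same set, and neither word is possible. If $E_i^xF_j^y$ is possible, it extends to exactly one colouring of $\sigma$, in which the cup and the cap have colour $y$ and the target is $F_j^yE_i^x$. By \eqref{eq:shift}, the squares of the factors for the cap, the crossing and the cup are
\[
1/\phi_{j,A}'(y),\qquad(x+y)^{-i\cdot j},\qquad(x+y)^{i\cdot j}\phi_{j,A}'(y).
\]
Their product is $1$, so $\sigma$ and $\sigma'$ just exchange the two words. This proves \eqref{eq:mixed}. It also proves \eqref{eq:decomp} on the words with $x\neq y$, which the caps send to zero.

The remaining words are $E_i^yF_i^y$, for the zeros $y$ of $\phi$, and $F_i^xE_i^x$, for the poles $x$. Now the cup and the cap in $\sigma$ both have outer state $A$, and
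\[
\sigma(E_i^yF_i^y)=\sum_x\frac{\sqrt{\rho(x)\rho(y)}}{x+y}\,F_i^xE_i^x .
\]
For zeros $y$ and $z$ of $\phi$, the residue theorem for $\phi/((t+y)(t+z))$ reads
\[
\frac{\delta_{yz}}{\rho(y)}+\sum_x\frac{\rho(x)}{(x+y)(x+z)}=\sum_{m,n\geq0}z^nB^+_{-m-n-2}\,y^m ,
\]
since $\phi'(y)=1/\rho(y)$. After multiplication by $\sqrt{\rho(y)\rho(z)}$, the three terms are the $(z,y)$-entries of the three terms of the first relation in \eqref{eq:decomp}. For the second relation replace $\phi$ by $\phi^{-1}$.

\medskip\noindent\emph{Upward crossings.} In a possible word of at most three moves $E$, the moves are distinct. Indeed, before $E_i^x$ can be repeated, $x$ has to leave $A_{i-1}$ and to enter $A_i$, and no single move $E$ does both. For distinct moves $u=E_i^x$ and $v=E_j^y$ put
\[
\mu_{uv}=(x+y)^{-i\cdot j/2},\qquad\nu_{uv}=\delta_{ij}\,\mu_{uv},\qquad Q_{uv}=\mu_{uv}^2+\nu_{uv}^2 .
\]
These are symmetric in $u$ and $v$, and $Q_{uv}$ is $0$, $x+y$ or $1$ for $i\cdot j=2$, $-1$ or $0$. If $uv$ is possible then so is $vu$, except when $x=y$ and $i\cdot j=-1$, in which case $\mu_{uv}=0$. So Lemma~\ref{lem:local} always gives
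\begin{equation}\label{eq:psi}
\psi(uv)=\mu_{uv}\,vu+\nu_{uv}\,uv .
\end{equation}
It follows that $\psi^2(uv)=Q_{uv}\,uv$, and that both $\psi X_1+X_2\psi$ and $\psi X_2+X_1\psi$ send $uv$ to $(x+y)\nu_{uv}\,uv=\delta_{ij}\,uv$. This is \eqref{eq:two}.

Let $w=E_l^z$ be a third move. We have
\begin{equation}\label{eq:nu}
\nu_{uv}\nu_{vw}=\nu_{uw}(\nu_{uv}+\nu_{vw}),
\end{equation}
because both sides are $1/((x+y)(y+z))$ if $i=j=l$, and zero otherwise. By \eqref{eq:psi},
\[
\psi_2\psi_1(uvw)=\mu_{uv}\mu_{uw}\,vwu+\mu_{uv}\nu_{uw}\,vuw+\nu_{uv}\mu_{vw}\,uwv+\nu_{uv}\nu_{vw}\,uvw .
\]
Rewrite the last coefficient by \eqref{eq:nu} and apply $\psi_1$ again:
\begin{align*}
\psi_1\psi_2\psi_1(uvw)={}&\mu_{uw}\,(\mu_{uv}\mu_{vw}\,wvu+\mu_{uv}\nu_{vw}\,vwu+\nu_{uv}\mu_{vw}\,wuv)\\
&+\nu_{uw}\,(\nu_{uv}\nu_{vw}\,uvw+\mu_{uv}\nu_{vw}\,vuw+\nu_{uv}\mu_{vw}\,uwv)\\
&+\nu_{uw}Q_{uv}\,uvw .
\end{align*}
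One obtains $\psi_2\psi_1\psi_2(uvw)$ by exchanging $u$ with $w$ and reversing all words. This leaves the first two lines unchanged. Hence the left-hand side of \eqref{eq:braid} multiplies $uvw$ by $\nu_{uw}(Q_{uv}+Q_{vw})$. That scalar is $((x+y)+(y+z))/(x+z)=1$ if $i=l$ and $i\cdot j=-1$, and it is zero otherwise.
\end{proof}

\end{document}
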